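\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Uh}{\widehat U}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}

\title{Equilibria of Dynamic Max-Min Fairness under Arbitrary Deviations:\\ Characterization and Optimal Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic max-min fair mechanism (DMMF) shares a resource without money. In every round it serves the requester who has won least often relative to her fair share. For identical agents, Onyeze, Banerjee, Fikioris and Tardos gave a strategy that yields a $1-1/e$ fraction of ideal utility and cannot be improved by switching to a \emph{fixed threshold}. Their theorem does not cover other deviations, unequal shares, or different value distributions.

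We remove all three restrictions. For all shares and distributions, DMMF has an equilibrium in long-run average utility, against \emph{every} deviation, in which each agent receives a $1-1/e$ fraction of her ideal utility. With $n$ equal shares the fraction is $1-(1-1/n)^n$. No mechanism can improve either constant. For identical agents we determine the best equilibrium with equal win rates. Its worst-case fraction of the first-best welfare is exactly $2n/(3n-1)$. For uniform values it reduces the loss from $\Theta(\log n/n)$ to the optimal $\Theta(1/n)$.

These results rest on a characterization of all equilibrium outcomes. We also characterize the outcomes that withstand deviations tailored to a known horizon. Such outcomes always exist, but their best worst-case guarantee is exactly $1/2$.
\end{abstract}

\section{Introduction}

When a computing cluster or a scientific instrument belongs to several groups, access is usually decided without payments. Each group's need changes from day to day and is known only to that group. A fixed rotation is fair but ignores these needs. Dynamic max-min fairness (DMMF) is a small modification of rotation that can respond to them. Agents say whether they want the resource, and the requester with the fewest past wins per unit of fair share receives it.

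We consider $n$ agents with fair shares $\alpha_i$ and private values that are independent across agents and i.i.d.\ over time. The standard benchmark is an agent's \emph{ideal utility}, which she would get by winning her best $\alpha_i$ fraction of the rounds~\cite{GBI}. Under DMMF a fixed request threshold secures a $1/(2-\alpha_i)$ fraction of this benchmark, whatever the others do~\cite{FBT}.

Much less is known about equilibria. Onyeze, Banerjee, Fikioris and Tardos~\cite{OBFT} showed that fixed thresholds need not contain a pure equilibrium. They then introduced the Win-Rate Matching strategy for agents with equal shares and a common distribution. It converges to the best common threshold and gives each agent a $1-1/e$ fraction of her ideal utility. An agent who switches to a fixed threshold gains only $o(t)$ by time $t$. A deviator can do more than this, however. She knows her current priority and can base her requests on it. We ask what DMMF achieves in equilibrium when all deviations are allowed and the agents differ.

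\subsection{Equilibria of DMMF: Summary of Results}

We use two notions of equilibrium. In a \emph{long-run equilibrium}, no deviation gains more than $o(t)$ by time $t$, almost surely. This is the inequality of~\cite{OBFT}, now required of every strategy. In an \emph{anytime equilibrium}, the expected gain over $T$ rounds is also $o(T)$ when the deviation is chosen with knowledge of $T$.

Our main result (Theorem~\ref{thm:main}) is that \emph{every instance has a long-run equilibrium in which every agent gets at least $1-1/e$ of her ideal utility}. For equal shares and arbitrary distributions the factor is $1-(1-1/n)^n$. Both factors are optimal even for a principal who sees the values.

The proof uses a characterization of the outcomes of both kinds of equilibrium (Theorem~\ref{thm:folk}). One strategy, which we call Pace-and-Revert, supports all of them, and its threats can be made credible (Proposition~\ref{prop:credible}). Every instance also has an anytime equilibrium in which deviations gain only $O(\sqrt T)$ (Theorem~\ref{thm:exist}).

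Three natural strengthenings of the main result hold for a mechanism with budgets~\cite{LBFT}. We show that all three are false for DMMF (Theorem~\ref{thm:limits}). The factor cannot be raised to $1-\prod_j(1-\alpha_j)$. Anytime equilibria cannot guarantee more than $1/(2-\alpha_i)$. Finally, if the equilibrium strategies must secure half of the ideal utility against arbitrary opponents, no constant above $1/2$ is possible.

For identical agents we improve the outcome of Win-Rate Matching as well as its incentives (Theorem~\ref{thm:sym}). The largest welfare compatible with equal win rates is the value of a concave program in $n$ variables, and an anytime equilibrium attains it. This value is at least $2n/(3n-1)>2/3$ of the first-best, and the bound is tight for every $n$. The worst-case ratio of a common fixed threshold is $1-1/e$~\cite{EHKS}. For uniform values our equilibrium is optimal among all mechanisms in the request model of~\cite{OBFT}.

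\subsection{Overview of the Techniques}

Values are private, so a deviation need not be visible. We bound each agent's utility by a public quantity that is exact, up to a martingale, when she follows the prescribed thresholds. Whenever one of these quantities runs ahead of schedule, everyone pauses. A request during a pause is a visible violation, and the agents answer it with round robin. Round robin holds any deviator to her min-max utility, so she need not be identified.

The harder step is to find an outcome that gives every agent both her min-max utility and $1-1/e$ of her ideal utility. The agents cannot choose their priorities: one who wins rarely stays ahead of the others and blocks them. We slow such agents down until they win only as often as their min-max utility requires. A convexity argument shows that this leaves enough for everyone else, unless one of them has a larger share than all the remaining agents combined. In that case a single agent alternates between two request rates over long phases.

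\subsection{Related work}

Ideal utility was introduced by Gorokh, Banerjee and Iyer~\cite{GBI}. Fikioris, Banerjee and Tardos~\cite{FBT} proved the robust guarantee for DMMF by counting the rounds in which an agent is blocked. We use their count throughout. The limiting win rates of fixed thresholds were found in~\cite{OBFT}. Section~\ref{sec:longrun} gives a pathwise form of that result, expressed through Fujishige's lexicographically optimal base~\cite{Fuj}. Its proof is in the spirit of backlog bounds for greedy cup emptying~\cite{DS}.

Later work obtained good equilibria by changing the mechanism. Lin, Banerjee, Fikioris and Tardos~\cite{LBFT} use request budgets and randomized allocation. They get the factor $1-\prod_j(1-\alpha_j)$ with $1/2$-robust strategies and deviation gains $O(\sqrt{T\log T})$. Competitive subsidies give the factor $1-1/e$ with $0.61$-robust strategies~\cite{LFBT}. Cs\'oka~\cite{Cso} shows that a first-price auction in artificial currency lets each agent secure a weighted analogue of her share of the first-best. These mechanisms have stronger guarantees than DMMF in several respects. Our subject is DMMF itself, for which we know of no improvement on the equilibrium theorem of~\cite{OBFT}.

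Supporting a plan by min-max threats is the idea behind the folk theorem~\cite{AS,Dut}. Policing private behavior by cumulative statistics goes back to Radner~\cite{Rad}, and quotas play a similar role in~\cite{JS}. Collusion in repeated auctions without communication is studied in~\cite{SH}. In our game the state is unbounded and determines who is able to punish. This is why the two notions of equilibrium have different outcomes.

\section{Preliminaries}

There are $n\ge2$ agents with shares $\alpha_i>0$ summing to $1$. For a vector $z$ and a set $S$ we write $z(S)=\sum_{i\in S}z_i$. In round $t$ agent $i$ privately observes a value $V_i[t]\in[0,1]$, distributed as $V_i$, where $\E V_i>0$. All values are independent. Her number of wins in the first $t$ rounds is $W_i[t]$, and their total value is $U_i[t]$. Constants in bounds that grow with time may depend on the instance.

\subsection{The DMMF Mechanism}

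The \emph{level} of agent $i$ is $Y_i[t]=W_i[t]/\alpha_i$. In round $t+1$ agents with lower level have higher priority, and ties go to the lower index. Agents request simultaneously, and the requester with the highest priority wins. Past requests are public. The \emph{state} $W[t]$ starts at $0$ unless we say otherwise.

Agent $i$ is \emph{blocked} in a round if an agent with higher priority requests, whether or not $i$ does. Let $A_i[t]$ indicate that she is not blocked in round $t$, and let $\omega_i[t]$ indicate that she wins it.

\subsection{Agent Strategies and Equilibria}

A strategy is any randomized rule that depends on past requests and on the agent's own values so far. To \emph{use threshold $p$} in a round is to request on the top $p$ quantile of values, randomizing at an atom if needed. The corresponding \emph{cutoff} is a value $\tau\in[0,1]$ above which the agent requests and below which she does not. Put
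\[
\pi_i(\tau)=\E(V_i-\tau)^+,\qquad
R_i(p)=\int_0^1\min\{p,\pr(V_i>v)\}\,dv=\min_{\tau\in[0,1]}\{\tau p+\pi_i(\tau)\}.
\]
An unblocked agent who uses threshold $p$ earns $R_i(p)$ in expectation. The function $R_i$ is concave and nondecreasing, and $R_i(p)/p$ is nonincreasing. The ideal utility is $v_i^\star=R_i(\alpha_i)$.

For numbers $\tau_i[t]\in[0,1]$ determined before round $t$, define the \emph{certified utility}
\[
\Uh_i[t]=\sum_{s\le t}\Big(\tau_i[s]\,\omega_i[s]+\pi_i(\tau_i[s])\,A_i[s]\Big).
\]
In each round $V_i\omega_i\le\tau_i\omega_i+(V_i-\tau_i)^+A_i$, and $V_i$ is independent of $A_i$ given the past. Hence, under any strategies,
\begin{equation}\label{eq:cert}
U_i[t]\le\Uh_i[t]+M_i[t],
\end{equation}
where $M_i$ is a mean-zero martingale with increments in $[-1,1]$. Equality holds if agent $i$ uses the cutoffs $\tau_i[t]$.

A profile has \emph{outcome} $(u,w)$ if $U[t]/t\to u$ and $W[t]/t\to w$ almost surely, with $u,w$ deterministic. A \emph{plan} is a profile in which every agent uses a threshold determined by the past requests. An outcome of a plan is called \emph{attainable}.

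\begin{definition}[\textbf{Equilibria}]
A profile with outcome $(u,w)$ is a \emph{long-run equilibrium} if $\limsup_t U_i[t]/t\le u_i$ almost surely under every unilateral deviation of every agent $i$. The \emph{gain} $\Gamma(T)$ of a profile is the supremum, over agents $i$ and their deviations, of the increase in $\E U_i[T]$. An \emph{anytime equilibrium} is a long-run equilibrium with $\Gamma(T)=o(T)$.
\end{definition}

\section{Win Rates of Threshold Strategies}\label{sec:longrun}

For $p\in[0,1]^n$ let $f_p(S)=1-\prod_{k\in S}(1-p_k)$. This function is monotone and submodular. A \emph{base} is a vector $w\ge0$ with $w(S)\le f_p(S)$ for all $S$ and with equality for $S=[n]$. A set for which equality holds is \emph{tight}. By Fujishige's theorem~\cite{Fuj}, there is exactly one base whose \emph{lower sets} $\{k:w_k\le y\alpha_k\}$ are tight for all $y$, namely the base minimizing $\sum_k w_k^2/\alpha_k$. We call it $w(p)$. It is continuous in $p$, because the bases form the convex hull of the $n!$ greedy vectors and these are continuous in $p$.

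Let $K_S[t]$ count the rounds up to $t$ in which some agent of $S$ requests.

\begin{theorem}[\textbf{Pathwise Win Rates}]\label{thm:track}
Fix any initial state and any sequence of requests. If $|K_S[t]-f_p(S)t|\le E$ for all $S$ and all $t\le T$, then $|W_i[t]-w_i(p)t|=O(1+E+\|W[0]\|)$ for all $i$ and all $t\le T$.
\end{theorem}

\begin{proof}[Proof Sketch]
We bound the total lag of every set of agents by a strictly concave function of its share. A set that approaches its bound consists of the agents who lag most, and their priority lets them keep pace. The complete proof is in Appendix~\ref{app:track}.
\end{proof}

If agent $i$ always uses a threshold $p_i>0$, then $U_i[t]-W_i[t]R_i(p_i)/p_i$ is a martingale with bounded increments. So from every initial state, fixed positive thresholds $p$ have the outcome
\begin{equation}\label{eq:fixed}
w=w(p),\qquad u_i=w_i(p)\,R_i(p_i)/p_i .
\end{equation}
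For a plan with outcome $(u,w)$, let
\[
\err(T)=\E\max_{t\le T}\big(\|U[t]-ut\|+\|W[t]-wt\|\big).
\]
Bounded convergence gives $\err(T)=o(T)$. For fixed thresholds, Theorem~\ref{thm:track} and Doob's inequality give $\err(T)=O(\sqrt T)$.

\section{Characterizing Equilibria under Arbitrary Deviations}\label{sec:eq}

\subsection{The Equilibrium Outcomes}

Suppose that each win costs agent $i$ a further $\kappa$ blocked rounds. With threshold $\beta$ she then wins once every $1/\beta+\kappa$ rounds, so her best utility rate is
\[
m_i(\kappa)=\max_{\beta\in[0,1]}\frac{R_i(\beta)}{1+\kappa\beta}.
\]
From equal levels, the others can impose the cost $\kappa_i^0=(1-\alpha_i)/\alpha_i$. The number $m_i^0=m_i(\kappa_i^0)$ is the robust guarantee of~\cite{FBT}. Taking $\beta=\alpha_i$ shows that $m_i^0\ge v_i^\star/(2-\alpha_i)$.

If the levels have drifted apart, an agent can be blocked only by those whose level she has reached. Accordingly, define
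\[
\kappa_i(w)=\inf_{y>w_i/\alpha_i}\ \frac{\sum_{k\ne i}(\alpha_ky-w_k)^+}{\alpha_iy-w_i}.
\]
Letting $y\to\infty$ shows that $\kappa_i(w)\le\kappa_i^0$, and equality holds if $w$ is a multiple of $\alpha$. The value $\kappa_i(w)$ is unchanged if we scale $w$ by a positive number or add a multiple of $\alpha$.

\begin{theorem}[\textbf{Characterization of Equilibrium Outcomes}]\label{thm:folk}
\leavevmode
\begin{enumerate}
\item $(u,w)$ is the outcome of a long-run equilibrium if and only if it is attainable and $u_i\ge m_i^0$ for all $i$.
\item $(u,w)$ is the outcome of an anytime equilibrium if and only if it is attainable and $u_i\ge m_i(\kappa_i(w))$ for all $i$. In this case, every plan attaining $(u,w)$ yields an equilibrium with $\Gamma(T)=O(\err(T)+\sqrt T)$.
\end{enumerate}
\end{theorem}

\subsection{Enforcing a Plan: The Pace-and-Revert Strategy}

Algorithm~\ref{alg:pace} turns a plan into an equilibrium. It uses only public information, so all agents compute the same quantities. An idle round does not change the state, so the plan can resume where it stopped.

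\begin{algorithm}[ht]
\caption{The Pace-and-Revert strategy}\label{alg:pace}
\begin{algorithmic}
\State \textbf{Input:} a plan with outcome $(u,w)$, where all $u_i>0$
\For{$t=0,1,2,\dots$}
\State Let $N[t]$ be the number of active rounds so far
\State $\Delta[t]\gets\max_k|W_k[t]-W_k[0]-N[t]w_k|/\alpha_k$
\State $\Phi[t]\gets\max_k\Uh_k[t]/u_k+2\Delta[t]$
\If{someone has requested in an idle round}
\State \emph{Revert:} request in round $t+1$ if and only if you have the highest priority
\ElsIf{$\Phi[t]\le t$}
\State \emph{Active:} follow the plan on the history of active rounds; let $\tau_k[t+1]$ be its cutoffs
\Else
\State \emph{Idle:} do not request; let $\tau_k[t+1]=1$ for all $k$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof Sketch of Theorem~\ref{thm:folk}]
For necessity, an agent deviates to a fixed threshold, either at once or for a final fraction of the horizon. For sufficiency, the pauses keep $\Phi[t]\le t+O(1)$ until reversion starts. Under the condition of (b), the term $2\Delta[t]$ covers all that a deviator can gain during reversion. Without deviations only $o(t)$ rounds are idle. Complete proofs for this section are in Appendix~\ref{app:eq}.
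\end{proof}

Reverting forever is not a credible threat, but a finite reversion is enough.

\begin{proposition}[\textbf{Credible Threats}]\label{prop:credible}
Suppose that $(u,w)$ is attainable from every initial state and that $u_i\ge m_i^0$ for all $i$. Let a reversion triggered in round $t$ of the game end after round $t^2$, and then restart Algorithm~\ref{alg:pace} with a plan for the current state. After every history, this profile has outcome $(u,w)$, and every deviation of agent $i$ has $\liminf_tU_i[t]/t\le u_i$ almost surely. If $u_i\ge m_i(\kappa_i(w))$, every such deviation also has $\limsup_tU_i[t]/t\le u_i$ almost surely and $\E U_i[T]\le u_iT+O(\sqrt T)$, with a constant depending on the history.
\end{proposition}

In particular, the modified profile is subgame perfect when payoffs are lower limits of average utility. All the plans that we construct work from every initial state.

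\begin{theorem}[\textbf{Existence of Anytime Equilibria}]\label{thm:exist}
Every instance has an anytime equilibrium with $\Gamma(T)=O(\sqrt T)$, obtained by applying Pace-and-Revert to fixed thresholds.
\end{theorem}

\begin{proof}[Proof Sketch]
Each agent takes her number of blocked rounds per win as given and chooses her best threshold. A fixed point of this map satisfies the condition of Theorem~\ref{thm:folk}(b).
\end{proof}

\section{Utility Guarantees at Equilibrium}

\subsection{Arbitrary Shares and Distributions}\label{sec:main}

\begin{theorem}[\textbf{Optimal Guarantee for Arbitrary Agents}]\label{thm:main}
For all shares and value distributions, DMMF has a long-run equilibrium with
\[
u_i\ge(1-1/e)\,v_i^\star\qquad\text{for all } i .
\]
If the shares are equal, the factor can be raised to $1-(1-1/n)^n$.
\end{theorem}

The matching upper bound is standard~\cite{FBT}. With equal shares and Bernoulli$(1/n)$ values, the ideal utilities sum to $1$, and some value is positive with probability only $1-(1-1/n)^n$.

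\begin{proof}[Proof Sketch]
Let $\lambda$ be the desired factor. By Theorem~\ref{thm:folk}(a), we need a plan with $u_i\ge\max\{m_i^0,\lambda v_i^\star\}$. Some agents are satisfied by a fixed threshold of at least $1-e^{-\alpha_i}$ together with win rate $\lambda\alpha_i$. Each other agent needs few wins but is sensitive to being blocked. We tune her threshold so that she has exactly her min-max win rate. If these agents still block too often, one of them alternates between her own threshold and the threshold equal to her share. This raises her level enough for the others to get priority over her, while costing her little. The complete proof is in Appendix~\ref{app:main}.
\end{proof}

The next theorem shows that Theorem~\ref{thm:main} cannot be strengthened in the three ways mentioned in the introduction.

\begin{theorem}[\textbf{Limits of DMMF}]\label{thm:limits}
Let $n=2$ and $V_2\sim\mathrm{Bernoulli}(\alpha_2)$, so that $v_2^\star=\alpha_2$.
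\begin{enumerate}
\item If $V_1\sim\mathrm{Bernoulli}(1/3)$, every long-run equilibrium has $u_2/v_2^\star\le2/3+O(\alpha_2)$ as $\alpha_2\to0$. In this limit $1-\prod_j(1-\alpha_j)\to1$.
\item Let $V_1=1$ with probability $\eps\le1/2$ and $V_1=\eps^2$ otherwise. Every profile of the $T$-round game with gain $\Gamma$ satisfies
\[
\frac{\E U_2[T]}{Tv_2^\star}\le\frac1{2-\alpha_2}+O\Big(\eps+\frac{1+\Gamma}{\eps^2T}\Big).
\]
\item In the instance of \textup{(b)}, take a long-run equilibrium in which the strategy of agent $2$ ensures $\liminf_tU_2[t]/t\ge\rho_0v_2^\star$ almost surely against every opponent. Then $u_2/v_2^\star\le1-\alpha_1\rho_0+O(\eps)$.
\end{enumerate}
The constants in \textup{(b)} and \textup{(c)} depend only on the shares.
\end{theorem}

Anytime equilibria exist and give $u_i\ge m_i^0$. So the best factor they can promise an agent with share $\alpha_i$, over all instances, is exactly $1/(2-\alpha_i)$.

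\subsection{Identical Agents}\label{sec:sym}

Now let the shares be equal and the distributions identical, and write $R=R_i$ and $v^\star=v_i^\star$. The \emph{rank} of an agent is her position in the priority order. If rank $k$ wins a fraction $y_k$ of the rounds, then rank $k$ is unblocked in a fraction $x_k=1-\sum_{l<k}y_l$. Define
\begin{equation}\label{eq:prog}
\OPT=\max\Big\{\sum_{k=1}^nx_kR(y_k/x_k)\ :\ y\ge0,\ \ \sum_{l=1}^ny_l\le1,\ \ \sum_{l\le k}y_l\ge\frac kn\sum_{l=1}^ny_l\ \text{ for all }k\Big\}.
\end{equation}
A term with $x_k=0$ is read as $0$. The objective is continuous and concave.

\begin{theorem}[\textbf{The Best Equilibrium with Equal Win Rates}]\label{thm:sym}
\leavevmode
\begin{enumerate}
\item Every outcome with equal win rates has $\sum_iu_i\le\OPT$. Some anytime equilibrium has equal win rates and $u_i=\OPT/n$ for all $i$.
\item $\OPT/n$ is at least the utility of the best common fixed threshold, and so at least $(1-(1-1/n)^n)v^\star$.
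\item $\OPT\ge\frac{2n}{3n-1}\,\E\max_iV_i$, and this factor is tight for every $n$.
\item For values uniform on $[0,1]$, $\OPT=s_n$, where $s_0=0$ and $s_{k+1}=(1+s_k^2)/2$. Each agent then gets a $1-(\frac32+o(1))/n$ fraction of her ideal utility. No mechanism that sees only requests and serves only requesters has expected welfare above $s_n$ per round.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
The $k$ smallest win counts grow only when one of the first $k$ ranks wins. This gives the constraints in~\eqref{eq:prog}. Conversely, if rank $k$ uses threshold $y_k/x_k$, these constraints keep the counts close. Short resets then let the agents exchange roles cyclically. The complete proof is in Appendix~\ref{app:sym}.
\end{proof}

\section{Discussion}

Without budgets or prices, DMMF reaches the optimal worst-case factor in long-run equilibrium. With unequal shares, its weakness is that an agent with few wins cannot be punished promptly, and a known horizon lets her exploit this.

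Our results concern the best equilibria. The agents must agree on a plan, and computing it requires the value distributions, although the mechanism uses none. Two questions remain. We do not know the best anytime guarantee for many agents with equal shares and different distributions. We also do not know whether the trade-off with robustness in Theorem~\ref{thm:limits}(c) is attained.

\appendix

\section{Complete Proofs from Section~\ref{sec:longrun}}\label{app:track}

\begin{lemma}[\textbf{Backlog Bound}]\label{lem:backlog}
Let $Q\subseteq[n]$ and $E>0$. For $i\in Q$ let $z_i[t]$, $t_0\le t\le t_1$, be real numbers with $z_i[t_0]\le E$ and $|z_i[t+1]-z_i[t]|\le E$. Put $Z_S=\sum_{i\in S}\alpha_iz_i$. Say that a nonempty $S\subseteq Q$ \emph{leads} at a time when $z_i>0$ for all $i\in S$, and $z_i>z_k$ for all $i\in S$ and $k\in Q\setminus S$. Suppose that $Z_S[t]-Z_S[s]\le E$ whenever $S$ leads at all times $s,\dots,t-1$. Then $z_i[t]\le12E/\min_k\alpha_k^2$ for all $i$ and $t$.
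\end{lemma}

\begin{proof}
Let $C=4E/\min_k\alpha_k^2$ and $h(S)=C\alpha(S)(3-\alpha(S))$. It suffices to show that $Z_S\le h(S)$ at all times. At time $t_0$ every nonempty $S$ has $Z_S\le E\le h(S)-3E$.

Suppose the claim first fails at time $t$, for a set $S$. Let $s-1$ be the last earlier time with $Z_S\le h(S)-3E$. Then $Z_S[s]\le h(S)-2E$. At times $s,\dots,t-1$ we have $Z_S>h(S)-3E$, and every set obeys its bound. So at these times, for $i\in S$ and $k\in Q\setminus S$,
\begin{align*}
\alpha_iz_i&>h(S)-h(S\setminus\{i\})-3E=C\alpha_i(3-2\alpha(S))+C\alpha_i^2-3E,\\
\alpha_kz_k&<h(S\cup\{k\})-h(S)+3E=C\alpha_k(3-2\alpha(S))-C\alpha_k^2+3E.
\end{align*}
Thus the positive number $C(3-2\alpha(S))$ lies below $z_i$ and above $z_k$, and $S$ leads. It follows that $Z_S[t]\le Z_S[s]+E<h(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Write $w=w(p)$, $f=f_p$, $r_i=w_i/\alpha_i$ and $z_i[t]=r_it-Y_i[t]$. Partition the agents into classes $C_1,C_2,\dots$ of equal $r_i$, in increasing order. The sets $D_l=C_1\cup\dots\cup C_{l-1}$ are tight.

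Suppose that $S$ leads. If $i\in S$, $k\notin S$ and $r_i\le r_k$, then $Y_i<Y_k$. So an agent of $S$ wins the next round if, for some $l$, nobody in $D_l$ requests and somebody in $S_l=S\cap C_l$ does. These events are disjoint for different $l$. Their number in rounds $s+1,\dots,t$ is the increase in $\sum_l(K_{D_l\cup S_l}-K_{D_l})$, which is at least
\[
(t-s)\sum_l\big(f(D_l\cup S_l)-f(D_l)\big)-4nE\ \ge\ (t-s)w(S)-4nE .
\]
Hence $Z_S$ grows by at most $4nE$ while $S$ leads. Lemma~\ref{lem:backlog} gives $W_i[t]\ge w_it-O(1+E)$ for every $i$. The upper bounds follow, because $\sum_i(W_i[t]-W_i[0])=K_{[n]}[t]\le w([n])t+E$.
\end{proof}

We record two properties of $w(p)$. Let $p^H$ denote $p$ with the coordinates outside $H$ set to $0$.

\begin{lemma}\label{lem:base}
\leavevmode
\begin{enumerate}
\item If $p_i>0$ and $w=w(p)$, then $p_i\ge w_i\ge p_i/(1+\kappa_i(w)p_i)\ge p_i/(1+\kappa_i^0p_i)$.
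\item Let $H\subseteq[n]$, $\bar H=[n]\setminus H$ and $P=1-f_p(H)$. Suppose that $w_i(p^H)<\lambda\alpha_i$ for $i\in H$, and that $Pf_p(S)\ge\lambda\alpha(S)$ for $S\subseteq\bar H$. Then $w_i(p)=w_i(p^H)$ for $i\in H$, and $w_i(p)\ge\lambda\alpha_i$ for $i\in\bar H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_p$.

(a) We have $w_i\le f(\{i\})=p_i$. Let $D=\{k\ne i:w_k/\alpha_k\le w_i/\alpha_i\}$. Since $D\cup\{i\}$ is tight, $w_i\ge f(D\cup\{i\})-f(D)=p_i(1-f(D))$. Multiplying by $1-p_i$ gives $(1-p_i)w_i\ge p_i(1-w_i-w(D))$. Therefore
\[
w_i\ge p_i(1-w(D))\ge p_i\big(1-w_i\alpha(D)/\alpha_i\big).
\]
Finally $\alpha(D)/\alpha_i\le\kappa_i(w)$, because $\alpha_ky-w_k\ge(\alpha_k/\alpha_i)(\alpha_iy-w_i)$ for $k\in D$.

(b) Let $w=w(p^H)+Pw(p^{\bar H})$. For $S\subseteq H$ and $S'\subseteq\bar H$ we have $f(S\cup S')\ge f(S)+Pf(S')$, with equality if $S=H$ or $S'=\emptyset$. So $w$ is a base. The set $S'$ of agents in $\bar H$ with least $w_i/\alpha_i$ has $w(S')=Pf(S')\ge\lambda\alpha(S')$. Hence $w_i\ge\lambda\alpha_i$ on $\bar H$. Every lower set of $w$ therefore lies inside $H$ or contains $H$, and in both cases it is tight. Thus $w=w(p)$.
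\end{proof}

\section{Complete Proofs from Section~\ref{sec:eq}}\label{app:eq}

\subsection{Necessity in Theorem~\ref{thm:folk}}

Take a long-run equilibrium with outcome $(u,w)$.

\emph{Attainability.} The probability of a request history is a product of $n$ factors, each depending on one agent's strategy only. Let $p_i[t]$ be the probability that $i$ requests given the past requests. Replacing any agents' strategies by the thresholds $p_i[t]$ leaves the law of the requests unchanged. Define $\Uh_i$ with the corresponding cutoffs, so that it is a function of the requests. Applying~\eqref{eq:cert} to the equilibrium gives $\liminf\Uh_i[t]/t\ge u_i$. If only $i$ switches to these thresholds, \eqref{eq:cert} is an equality, and the equilibrium condition gives $\limsup\Uh_i[t]/t\le u_i$. Hence the plan in which everyone switches has outcome $(u,w)$.

\emph{The condition in (a).} Each round in which $i$ is blocked is won by an agent whose level is at most hers. So, as in~\cite{FBT}, the number of such rounds in $(t,T]$ is at most
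\begin{equation}\label{eq:blocked}
n+\sum_{k\ne i}\big(\alpha_kY_i[T]-W_k[t]\big)^+ .
\end{equation}
Let $i$ always use a threshold $\beta>0$. Almost surely she is unblocked in $W_i[T]/\beta+o(T)$ of the first $T$ rounds. With $t=0$, \eqref{eq:blocked} gives $T\le(1/\beta+\kappa_i^0)W_i[T]+o(T)$. Her utility rate is thus at least $R_i(\beta)/(1+\kappa_i^0\beta)$, and so $u_i\ge m_i^0$.

\emph{The condition in (b).} Suppose that the equilibrium is anytime. Fix $\beta>0$ and let
\[
F(y)=(\alpha_iy-w_i)/\beta+\sum_{k\ne i}(\alpha_ky-w_k)^+ .
\]
Fix $y>w_i/\alpha_i$. Agent $i$ follows the equilibrium until time $t$ and then uses threshold $\beta$ until $T=t+\lceil F(y)t\rceil$. Counting unblocked and blocked rounds as above gives $F(y)\le F(Y_i[T]/t)+o(1)$ in probability as $t\to\infty$. Since $F$ has slope at least $\alpha_i/\beta$, we get $Y_i[T]/t\ge y-o(1)$. Her expected utility in $(t,T]$ is therefore at least $(\alpha_iy-w_i)tR_i(\beta)/\beta-o(t)$. Without the deviation it is $u_iF(y)t+o(t)$. Hence $u_i\ge(\alpha_iy-w_i)R_i(\beta)/(\beta F(y))$. The supremum over $y$ and $\beta$ is $m_i(\kappa_i(w))$. \qed

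\subsection{Sufficiency in Theorem~\ref{thm:folk}}

Since $0<u_i\le\E V_i$, there is $\gamma_i\in[0,1]$ with $\pi_i(\gamma_i)=u_i$. In reversion rounds we define $\Uh_i$ using $\tau_i=\gamma_i$.

\begin{lemma}[\textbf{Reversion}]\label{lem:revert}
Suppose that $|W_k[t]-w'_k|\le\alpha_k\delta$ for all $k$, where $u_i\ge m_i(\kappa_i(w'))$. If all agents other than $i$ revert in rounds $t+1,\dots,T$, then, whatever $i$ does,
\[
\Uh_i[T]-\Uh_i[t]\le u_i\,(T-t+2\delta+1/\alpha_i).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_i(w')$ and $\beta=\pr(V_i>\gamma_i)>0$. Then $u_i+\gamma_i\beta=R_i(\beta)\le u_i(1+\kappa\beta)$, so $\gamma_i\le\kappa u_i$.

Suppose that $i$ wins $J$ of these rounds and is blocked in $B$. Only the agent with the highest priority can win, and every win by another agent blocks $i$. We claim that $B\ge\kappa(J-1-2\alpha_i\delta)$, and may assume that the bracket is positive. Before the last win of $i$, every other agent has reached level $Y_i[t]+(J-1)/\alpha_i$. With $y=(w_i'+J-1)/\alpha_i-2\delta$, this gives
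\[
B\ge\sum_{k\ne i}(\alpha_ky-w'_k)^+\ge\kappa(\alpha_iy-w_i')=\kappa(J-1-2\alpha_i\delta).
\]
The increase in $\Uh_i$ is $\gamma_iJ+u_i(T-t-B)\le u_i(T-t+\kappa J-B)$. Since $\kappa\le1/\alpha_i$, the lemma follows.
\end{proof}

\emph{Without deviations.} Reversion never starts. Whether a round is active is decided before its values are drawn, so the active rounds form a run of the plan. There are infinitely many, because $\Phi$ is constant during idle rounds. Let $\phi(N)$ be the value of $\Phi$ after $N$ active rounds. If $s+1$ is the last idle round up to $T$, then $\phi(N[s])>s$. Hence
\[
T-N[T]=1+s-N[s]\le1+\max_{N\le T}|\phi(N)-N| .
\]
Under the plan, \eqref{eq:cert} is an equality. So the right side is $o(T)$ almost surely, and its expectation is $O(\err(T)+\sqrt T)$. The profile therefore has outcome $(u,w)$, and
\begin{equation}\label{eq:onpath}
\E U_i[T]\ge u_iT-O(\err(T)+\sqrt T).
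\end{equation}

\emph{Under a deviation of $i$.} Before reversion, $\Phi$ has bounded increments. It changes only in active rounds, which start with $\Phi[t]\le t$, and in the round that triggers reversion. Up to and including that round we thus have $\Phi[t]\le t+O(1)$, and so
\begin{equation}\label{eq:pace}
\Uh_i[t]+2u_i\Delta[t]\le u_it+O(1).
\end{equation}
Suppose that reversion is triggered in round $t$. Under the condition of (a), apply Lemma~\ref{lem:revert} with $w'=0$ and $\delta=\max_kY_k[t]$. This gives
\begin{equation}\label{eq:crude}
\Uh_i[T]\le u_iT+O(t)\qquad(T\ge t).
\end{equation}
Whether or not reversion occurs, \eqref{eq:cert} now gives $\limsup_TU_i[T]/T\le u_i$ almost surely.

Under the condition of (b), apply the lemma with $w'=N[t]w$ and $\delta=\Delta[t]$, noting that $\kappa_i(w')\ge\kappa_i(w)$. Together with~\eqref{eq:pace}, this gives $\Uh_i[T]\le u_iT+O(1)$ on every path, uniformly over deviations. Hence $\E U_i[T]\le u_iT+O(1)$, and~\eqref{eq:onpath} bounds the gain. \qed

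\subsection{Credible Threats and Existence}

\begin{proof}[Proof of Proposition~\ref{prop:credible}]
Call the rounds from one start of the algorithm to the next a \emph{cycle}. After any history, if nobody deviates, any current reversion ends and no new one begins. One case needs care: a past deviation in an active round may have had probability zero under the plan. We complete each plan by letting it switch, after such a round, to a fresh plan for the current state. The plan then has outcome $(u,w)$ after every history. The argument leading to~\eqref{eq:onpath} shows that the profile has this outcome too.

Now let $i$ deviate. Bound~\eqref{eq:pace} holds within each cycle, with time counted from its start. If there are finitely many reversions, it gives $\limsup\Uh_i[T]/T\le u_i$. Otherwise, the argument for~\eqref{eq:crude} gives $\Uh_i[t^2]\le u_it^2+O(t)$ for every trigger time $t$. In both cases~\eqref{eq:cert} gives $\liminf U_i[T]/T\le u_i$.

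Suppose finally that $u_i\ge m_i(\kappa_i(w))$. Consider a cycle at whose start the levels differ by at most $D$. Apply Lemma~\ref{lem:revert} with $w'$ equal to $N[t]w$ plus a suitable multiple of $\alpha$, and with $\delta=\Delta[t]+D$. Throughout the cycle, $\Uh_i[T]-u_iT$ then exceeds its initial value by at most $O(1+D)$. During reversion only an agent of least level wins. So a cycle that starts at time $t^2$ has $D=O(t)$. Successive trigger times grow at least quadratically, so these excesses sum to $O(\sqrt T)$ by time $T$. The cycle containing the given history adds a constant. Now apply~\eqref{eq:cert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Consider the box $\prod_i[\alpha_iR_i(1),1]$. By Lemma~\ref{lem:base}(a), the function $c_i(p)=1/w_i(p)-1/p_i$ is continuous on it, and $0\le c_i(p)\le\kappa_i(w(p))\le\kappa_i^0$. Map $p$ to the product over $i$ of the sets of maximizers of $R_i(\beta)/(1+c_i(p)\beta)$ on $[0,1]$. These sets are nonempty intervals, since $R_i$ is concave, and the graph of the map is closed. The image lies in the box, because every maximizer has $\beta\ge R_i(\beta)\ge m_i^0\ge\alpha_iR_i(1)$. Kakutani's theorem gives a fixed point $p$. By~\eqref{eq:fixed}, its outcome satisfies
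\[
u_i=\frac{R_i(p_i)}{1+c_i(p)p_i}=m_i(c_i(p))\ge m_i(\kappa_i(w(p))).
\]
Theorem~\ref{thm:folk}(b) applies, with $\err(T)=O(\sqrt T)$.
\end{proof}

\section{Complete Proofs from Subsection~\ref{sec:main}}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c=1$ for general shares, and $c=-n\ln(1-1/n)$ for equal shares. Put $\lambda=1-e^{-c}$ and $q_i=1-e^{-c\alpha_i}$. In both cases $q_i\le\alpha_i$. By Theorem~\ref{thm:folk}(a), it suffices to give a plan with
\begin{equation}\label{eq:goal}
u_i\ge\max\{m_i^0,\lambda v_i^\star\}\qquad\text{for all }i.
\end{equation}
Define, with the values at the endpoints of $[0,1]$ given by continuity,
\[
\psi(s)=\frac{\lambda s}{1-e^{-cs}},\qquad\sigma(s)=\frac{1-\psi(s)}{1-s}.
\]
The function $\psi(s)=\frac{\lambda s}2(1+\coth\frac{cs}2)$ is increasing and convex, and $\psi(1)=1$. So the chord slope $\sigma$ is nondecreasing, and
\begin{equation}\label{eq:slope}
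\sigma(s)\le\psi'(1)=1-\frac c{e^c-1}<\lambda .
\end{equation}

\paragraph{Two kinds of agents.}
Let $\beta_i>0$ attain the maximum defining $m_i^0$, and set
\[
d_i=\frac{\beta_i}{\alpha_i+(1-\alpha_i)\beta_i},\qquad x_i=1-(1-\alpha_i)d_i .
\]
Then $\alpha_id_i=\beta_ix_i=\beta_i/(1+\kappa_i^0\beta_i)$ and $m_i^0=x_iR_i(\beta_i)$. Let $L$ be the set of agents with both $m_i^0>\lambda v_i^\star$ and $x_i>\psi(\alpha_i)$. The second inequality is equivalent to $d_i<\sigma(\alpha_i)$. Let $G=[n]\setminus L$ and $g=\alpha(G)$.

Each $i\in G$ uses a fixed threshold $p_i\ge q_i$. We choose it so that $w_i(p)\ge\lambda\alpha_i$ implies~\eqref{eq:goal} for her.
\begin{itemize}
\item If $m_i^0\le\lambda v_i^\star$, take $p_i=\alpha_i$. Then $u_i\ge\lambda R_i(\alpha_i)$.
\item Otherwise, if $\beta_i\ge q_i$, take $p_i=\beta_i$. Lemma~\ref{lem:base}(a) gives $u_i\ge m_i^0$.
\item Otherwise take $p_i=q_i$. Then $u_i\ge\psi(\alpha_i)R_i(q_i)\ge x_iR_i(\beta_i)=m_i^0$.
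\end{itemize}
With these choices,
\begin{equation}\label{eq:fG}
f_p(S)\ge1-e^{-c\alpha(S)}\ge\lambda\alpha(S)/\psi(g)\qquad\text{for all }S\subseteq G .
\end{equation}

For any $H\subseteq L$, there are thresholds $p_i\in(0,\beta_i]$, $i\in H$, with
\begin{equation}\label{eq:slow}
w_i(p^H)=\alpha_id_i\qquad\text{for all }i\in H .
\end{equation}
Indeed, $w_i(p^H)-\alpha_id_i$ is continuous on the box $\prod_{k\in H}[0,\beta_k]$. It is negative when $p_i=0$, and nonnegative when $p_i=\beta_i$ by Lemma~\ref{lem:base}(a). The Poincar\'e--Miranda theorem says that functions with these signs on opposite faces have a common zero. An agent with such a threshold and win rate has $u_i\ge\alpha_id_iR_i(\beta_i)/\beta_i=m_i^0$, which is~\eqref{eq:goal} for her. Also $d_i<\lambda$ by~\eqref{eq:slope}, and $f_p(H)=\sum_{i\in H}\alpha_id_i$.

\paragraph{When fixed thresholds suffice.}
Suppose that $G=\emptyset$ or that $1-\sum_{i\in L}\alpha_id_i\ge\psi(g)$. Use~\eqref{eq:slow} with $H=L$. By~\eqref{eq:fG} and Lemma~\ref{lem:base}(b), the agents in $L$ have win rates $\alpha_id_i$, and those in $G$ have win rates at least $\lambda\alpha_i$. This proves~\eqref{eq:goal}.

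Otherwise both $L$ and $G$ are nonempty. Let $j\in L$ have the largest $d_j$, and write $a=\alpha_j$, $\beta=\beta_j$ and $d=d_j$. Then $1-(1-g)d<\psi(g)$, so
\[
\sigma(g)<d<\sigma(a),\qquad\text{and hence}\qquad g<a .
\]
This is impossible for equal shares, so that case is complete. From now on $c=1$. We have $g<1/2$ and $1/e=\sigma(0)<d<1-1/(e-1)$.

\paragraph{Win rates in the remaining case.}
Use~\eqref{eq:slow} with $H=L\setminus\{j\}$, and let $P=1-f_p(H)$. Then
\begin{equation}\label{eq:P}
P\ge1-(1-a-g)d=x_j+gd>\lambda+gd .
\end{equation}
We claim that
\begin{equation}\label{eq:key}
P+\frac{adg}{e^g-1}\ \ge\ \psi(g)+\lambda a .
\end{equation}
Let $\eta=1/e-\lambda/2>0.05$ and $\delta=d-1/e>0$. The inequality $x_j>\psi(a)\ge\lambda(1+a/2)$ gives $\delta(1-a)<\eta a$. Convexity gives $\psi(g)\le1-(1-g)/e$, and we also have $g/(e^g-1)\ge1-g/2$. By these bounds and~\eqref{eq:P}, the left side of~\eqref{eq:key} minus the right side is at least
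\[
a\Big(2\eta-\frac g{2e}\Big)-\delta\Big(1-g-2a+\frac{ag}2\Big).
\]
Since $g<a$, the last bracket is at most the positive number $(1-a)(1-2g)$. The expression is therefore at least $a(\eta+2\eta g-g/(2e))$. This is affine in $g$ and positive at both $g=0$ and $g=1/2$, because $2\eta>0.1>1/(4e)$. The claim follows.

Set $\bar q=a(\lambda+gd)/P$, which is less than $a$ by~\eqref{eq:P}, and let $p_j=\max\{\beta,\bar q\}$. We check the hypothesis of Lemma~\ref{lem:base}(b). Since $d<\lambda$, \eqref{eq:key} gives $P\ge\psi(g)$, so~\eqref{eq:fG} handles subsets of $G$. For sets containing $j$, it suffices that
\[
P\big(1-(1-\bar q)e^{-s}\big)-\lambda(a+s)\ge0\qquad\text{for }0\le s\le g .
\]
The left side is concave in $s$ and equals $agd$ at $s=0$. At $s=g$ the inequality is a rearrangement of~\eqref{eq:key}. Hence $w_i(p)=\alpha_id_i$ on $H$, and $w_i(p)\ge\lambda\alpha_i$ on $G\cup\{j\}$.

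If $p_j=\beta$, then Lemma~\ref{lem:base}(a) gives $u_j\ge m_j^0$, and the fixed thresholds $p$ satisfy~\eqref{eq:goal}. It remains to treat $\beta<\bar q<a$.

\paragraph{Alternating between two thresholds.}
Choose $\theta\in(0,1)$ with $\theta\beta+(1-\theta)a=\bar q$. Divide time into epochs, where epoch $k$ has $k^2$ rounds. Agent $j$ uses threshold $\beta$ in the first $\lfloor\theta k^2\rfloor$ rounds of epoch $k$, its \emph{quiet phase}, and threshold $a$ in the rest. Everyone else keeps her fixed threshold.

By Hoeffding's inequality and the Borel--Cantelli lemma, the following holds almost surely for all large $T$. In every interval within $[1,T]$, the number of rounds with any given set of requesters is within $T^{0.6}$ of its mean. Since $f_p(S)$ is affine in $p_j$, we get $K_S[t]=f_p(S)t+O(t^{2/3})$. By Theorem~\ref{thm:track} the win rates are still $w(p)$. So every $i\ne j$ has the utility in~\eqref{eq:fixed} and satisfies~\eqref{eq:goal}. Moreover, after some finite time $t_0$, the agents in $H$ have priority over all others.

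We first show that
\begin{equation}\label{eq:near}
Y_j[t]\le\min_{i\in G}Y_i[t]+O(T^{0.6})\qquad\text{for }t_0\le t\le T.
\end{equation}
Apply Lemma~\ref{lem:backlog} with $Q=G$ and $z_i=Y_j-Y_i$. A leading set $S$ has priority over $j$ and over $G\setminus S$. It wins if nobody in $H$ and somebody in $S$ requests, which has probability $Pf_p(S)$. Agent $j$ wins only if she requests and nobody in $H\cup S$ does, which has probability at most $P(1-f_p(S))a$. With $s=\alpha(S)$, the growth of $Z_S$ over $\ell$ such rounds is at most
\[
\ell P\big(s(1-f_p(S))-f_p(S)\big)+O(T^{0.6})\le\ell P\big((1+s)e^{-s}-1\big)+O(T^{0.6})\le O(T^{0.6}).
\]
This proves~\eqref{eq:near}.

Next consider a quiet phase $(t_1,t_2]$ with $t_0\le t_1$ and $t_2\le T$. Apply Lemma~\ref{lem:backlog} with $Q=G\cup\{j\}$ and
\[
z_i[t]=Y_j[t_1]+(t-t_1)P\beta/a-Y_i[t].
\]
By~\eqref{eq:near}, $z_i[t_1]\le O(T^{0.6})$. We have $\beta/(a(1-\beta))=d/(1-d)<e-2<3/4$. Since $g<1/2$, we also have $f_p(S)\ge\frac34\alpha(S)$ for $S\subseteq G$. Therefore $(1-\beta)f_p(S)\ge(\beta/a)\alpha(S)$ for $S\subseteq G$. It follows that, in a quiet round, any $S\subseteq Q$ contains a requester with probability at least $(\beta/a)\alpha(S)$. A leading set wins whenever it contains a requester and $H$ does not. So $Z_S$ grows by at most $O(T^{0.6})$ while $S$ leads.

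The lemma shows that $j$ wins at least $P\beta(t_2-t_1)-O(T^{0.6})$ rounds of this phase. She wins at most $P\beta(t_2-t_1)+O(T^{0.6})$, because $H$ has priority over her. There are $O(T^{1/3})$ phases by time $T$, so these errors sum to $o(T)$. Thus $j$ wins at rate $\theta P\beta$ with threshold $\beta$, and at rate $w_j(p)-\theta P\beta$ with threshold $a$. Using $R_j(a)\ge R_j(\beta)$, $w_j(p)\ge\lambda a$ and~\eqref{eq:P}, we obtain
\begin{align*}
u_j&=\theta PR_j(\beta)+\big(w_j(p)-\theta P\beta\big)\frac{R_j(a)}a
\ \ge\ R_j(\beta)\Big(\lambda+\theta P\Big(1-\frac\beta a\Big)\Big)\\
&=R_j(\beta)\Big(\lambda+P\Big(1-\frac{\bar q}a\Big)\Big)=R_j(\beta)(P-gd)\ \ge\ x_jR_j(\beta)=m_j^0 .
\end{align*}
This proves~\eqref{eq:goal} for $j$. The argument applies to every initial state. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}

Let $B_i[t]$ count the rounds up to $t$ in which $i$ is blocked. Put $b_i=\limsup_tB_i[t]/t$ and $\kappa=\alpha_2/\alpha_1$. The smaller of the two levels rises only when the agent with priority wins, and she then blocks the other. Hence
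\begin{equation}\label{eq:cross}
\min\{Y_1[t],Y_2[t]\}\le B_2[t]/\alpha_1+B_1[t]/\alpha_2 .
\end{equation}
In parts (a) and (c) let $\rho=u_2/\alpha_2$. Then $\rho\le w_2/\alpha_2$, and~\eqref{eq:cert} with $\tau_2=0$ gives $\rho\le1-b_2$ almost surely.

(a) We have $u_1\ge m_1^0\ge(1-\kappa/3)/3$, and~\eqref{eq:cert} with $\tau_1=0$ gives $u_1\le(1-b_1)/3$. So $b_1\le\kappa/3$. If $w_1/\alpha_1<w_2/\alpha_2$, agent $1$ eventually always has priority. Then $b_2=w_1\ge u_1$, and $\rho\le2/3+\kappa/9$. Otherwise~\eqref{eq:cross} gives $\rho\le(1-\rho+1/3)/\alpha_1$, so $\rho\le4/(3(2-\alpha_2))$.

(b) Suppose agent $1$ deviates to threshold $\eps$. Each win is then worth $1$, $\E W_1[T]=\eps(T-\E B_1[T])$, and $B_1[T]\le\kappa W_1[T]+1$. She therefore earns at least $\eps(T-1)/(1+\kappa\eps)$. Under the given profile, \eqref{eq:cert} with $\tau_1=\eps^2$ gives $\E U_1[T]\le\eps^2T+\eps(T-\E B_1[T])$. Comparing the two yields
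\begin{equation}\label{eq:B1}
\E B_1[T]\le(1+\kappa)\eps T+1+\Gamma/\eps .
\end{equation}

Next let $C[t]=\alpha_1(Y_2[t]-Y_1[t])$, and let $t^*$ be the first $t\le T$ with $C[t]\ge T-t$. Let $J$ be the number of rounds in $(t^*,T]$ that agent $1$ does not win, with $J=0$ if there is no such time. By always requesting after $t^*$ she would win all these rounds, since each win lowers $C$ by $1$. Every round is worth at least $\eps^2$ to her, so $\E J\le\Gamma/\eps^2$.

A win by agent $2$ raises $C$ by $\alpha_1/\alpha_2$. So if $t^*$ exists, then $C[t^*]<T-t^*+1/\alpha_2$, and hence $C[T]\le(1+J)/\alpha_2$. If it does not exist, then $C[T]<0$. In both cases
\[
Y_2[T]\le\min\{Y_1[T],Y_2[T]\}+\frac{1+J}{\alpha_1\alpha_2}.
\]
Let $\rho=\E U_2[T]/(\alpha_2T)$. Then $\E Y_2[T]\ge\rho T$ and $\E B_2[T]\le(1-\rho)T$. Taking expectations in~\eqref{eq:cross} and using~\eqref{eq:B1}, we get
\[
\rho\le\frac{1-\rho}{\alpha_1}+O\Big(\eps+\frac{1+\Gamma}{\eps^2T}\Big).
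\]
This is the claim, since $1+\alpha_1=2-\alpha_2$.

(c) We may assume that $\alpha_1\rho_0\ge\eps$. If agent $1$ deviates to a fixed threshold $p<\alpha_1\rho_0$, the guarantee of agent $2$ implies that agent $1$ eventually always has priority. Hence $u_1\ge R_1(\alpha_1\rho_0)=\eps(1-\eps^2)+\eps^2\alpha_1\rho_0$. On the other hand, \eqref{eq:cert} with $\tau_1=\eps^2$ gives $u_1\le\eps(1-\eps^2)(1-b_1)+\eps^2w_1$. So $w_1\ge\alpha_1\rho_0$ and $b_1=O(\eps)$. Also $w_2\ge\alpha_2\rho_0$. Now~\eqref{eq:cross} gives $\rho_0\le(1-\rho)/\alpha_1+O(\eps)$. \qed

\section{Complete Proofs from Subsection~\ref{sec:sym}}\label{app:sym}

We prove Theorem~\ref{thm:sym}, starting with part (b).

\paragraph{Part (b).}
For a common threshold $p>0$, the sequence $y_k=p(1-p)^{k-1}$ is nonincreasing and hence feasible in~\eqref{eq:prog}. Its value is $(1-(1-p)^n)R(p)/p$, which is $n$ times the utility in~\eqref{eq:fixed}. Taking $p=1/n$ gives the stated factor. Taking $p$ to attain $m_i^0$ and using Lemma~\ref{lem:base}(a), we also get $\OPT/n\ge m_i^0$.

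\paragraph{Part (a), upper bound.}
Take any profile whose outcome has equal win rates. Let $y_k[t]$ be the expected fraction of the first $t$ rounds that are won by rank $k$, and define $x_k[t]$ accordingly. Apply~\eqref{eq:cert} with $\tau$ depending only on the rank, sum over agents, and minimize over these $n$ numbers. This gives
\[
\frac1t\sum_i\E U_i[t]\le\sum_kx_k[t]\,R\big(y_k[t]/x_k[t]\big).
\]
The sum of the $k$ smallest win counts rises by at most $1$ per round, and only when one of the first $k$ ranks wins. Since the win rates are equal, $\sum_{l\le k}y_l[t]\ge\frac kn\sum_ly_l[t]-o(1)$. So every limit point of $y[t]$ is feasible, and $\sum_iu_i\le\OPT$.

\paragraph{Part (a), attainment.}
Let $y$ be optimal and $\Lambda=\sum_ky_k$. For $l=0,\dots,n-1$, call a state \emph{$l$-shifted} if, for some integer $h$, agents $1,\dots,l$ have $h+1$ wins and the others have $h$. Priority is determined by the numbers $nW_i+i$. From an $l$-shifted state, DMMF therefore behaves as it does from the zero state, with agent $l+i \pmod n$ in the role of agent $i$.

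Epoch $m$ of our plan has $n$ parts, indexed by $l=0,\dots,n-1$. Part $l$ begins with a reset, in which agents request one at a time until the state is $l$-shifted. If the counts differ by at most $D$, this takes at most $n(D+1)$ rounds. Then come $m$ rounds in which rank $k$ uses threshold $y_k/x_k$, or $0$ if $x_k=0$. In these rounds the winning ranks are i.i.d., rank $k$ wins with probability $y_k$, and the expected welfare is $\OPT$.

Each agent takes every role once per epoch. So in the $nm$ rounds of epoch $m$ outside resets, her expected utility is $m\,\OPT$ and her expected number of wins is $m\Lambda$. These totals are independent across epochs and bounded by $nm$. By Kolmogorov's strong law, their deviations from the mean over the first $m$ epochs sum to $o(m^2)$ almost surely.

To bound the resets, apply Lemma~\ref{lem:backlog} to $z_i=\Lambda t-n(W_i-h)$, where $t\le m$ counts rounds since the last reset. A leading set $S$ occupies the first $|S|$ ranks. These ranks win with probability at least $|S|\Lambda/n$. By Hoeffding's inequality and the Borel--Cantelli lemma, the hypothesis holds with $E=O(m^{2/3})$ for all large $m$, almost surely. Hence $W_i-h\ge\Lambda m/n-O(m^{2/3})$ at the end of the part. These numbers sum to $\Lambda m+O(m^{2/3})$, so the next reset takes $O(m^{2/3})$ rounds.

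The resets are thus negligible. From every initial state, the plan has outcome $u_i=\OPT/n$ and $w_i=\Lambda/n$. Here $\kappa_i(w)=\kappa_i^0$ and $u_i\ge m_i^0$, so Theorem~\ref{thm:folk}(b) applies.

\paragraph{Part (c).}
Let $\rho=2n/(3n-1)$ and take $y_k=\rho/n$ for all $k$. The numbers $\xi_k=x_k/\rho=\frac32-(k-\frac12)/n$ are the midpoints of $n$ equal subintervals of $[\frac12,\frac32]$. With $z=z(v)=n\pr(V_1>v)$, we have
\[
\sum_kx_kR(y_k/x_k)=\rho\int_0^1\Big(1-\frac1n\sum_k(1-z\xi_k)^+\Big)dv,
\qquad
\E\max_iV_i=\int_0^1\big(1-(1-z/n)^n\big)dv .
\]
By convexity, $\frac1n\sum_k(1-z\xi_k)^+\le\int_{1/2}^{3/2}(1-z\xi)^+d\xi$. This integral equals $1-z$ for $z\le\frac23$. It equals $(1-z/2)^2/(2z)\le(1-z/2)^2$ for $\frac23\le z\le2$, and it vanishes for $z\ge2$. By Bernoulli's inequality it is at most $(1-z/n)^n$ in each case. This proves the bound.

For tightness, let the value be $1$ with probability $\eps$ and $\delta=(n-1)\eps/2$ otherwise. Then $R(p)\le\eps+\delta p$. Every feasible $y$ with sum $\Lambda$ has $\sum_kx_k\le n-\Lambda(n-1)/2$. Its value is therefore at most $\eps\sum_kx_k+\delta\Lambda\le n\eps$. Meanwhile $\E\max_iV_i=(3n-1)\eps/2-O(\eps^2)$. Let $\eps\to0$.

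\paragraph{Part (d).}
The number $s_n$ is the value of optimal stopping with $n$ uniform values, attained by using cutoff $s_{n-k}$ at step $k$~\cite{Mos}. Under these cutoffs, with $s=s_{n-k-1}$,
\[
y_k=x_k\,\frac{1-s^2}2\ \ge\ x_k\,\frac{1+s^2}2\,(1-s)=y_{k+1}.
\]
So $y$ is feasible in~\eqref{eq:prog}, and $\OPT\ge s_n$.

Now take any mechanism that sees only requests and serves only requesters, and any strategies. Condition on everything that happened before a given round, and let $\mu_i$ be the mean value of agent $i$ given that she requests. The mechanism can do no better than to serve the requester with the largest $\mu_i$. This is a stopping rule: it inspects the agents in decreasing order of $\mu_i$ and accepts the first requester. Its value is at most $s_n$. By part (a), $\OPT=s_n$.

Finally, $e_k=1-s_k$ satisfies $1/e_{k+1}=1/e_k+1/(2-e_k)$, so $e_n=(2+o(1))/n$. Since $nv^\star=1-1/(2n)$, we get $\OPT/(nv^\star)=1-(\frac32+o(1))/n$. \qed

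\end{document}
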